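\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cv}{\mathcal{V}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title[The Degtyarev curve and M\"obius transformations]%
{On the affine Degtyarev curve and groups of M\"obius transformations}
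\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A pencil of plane curves with multiple fibers maps the fundamental group of a
suitable curve complement onto an orbifold group. Many non-abelian groups of
plane curves, beginning with Zariski's examples~\cite{zariski}, are explained
in this way, and so are many points of their characteristic varieties. One may
ask whether pencils account for all such points.

Artal and Cogolludo~\cite{ac} showed that they do not. Their example is the
quintic with three singular points of type $\ba_4$ studied by
Degtyarev~\cite{deg90}, with the tangent line at one of these points placed at
infinity. Their main theorem says that the first characteristic variety of
this affine curve consists of $1$ and the primitive $10$-th roots of unity,
that the second one is empty, and that the group $G$ of the curve has no
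geometric surjection onto an infinite orbifold group. After computing $G$ from
an equation of the curve, they reduce the last assertion to the orbifolds
$\bp^1_{2,2,5,5}$ and $\bp^1_{2,5,10}$. The second of these is excluded by the
Reidemeister-Schreier method and a \texttt{GAP} computation of lower central
quotients. Later, Artal, Cogolludo and Libgober~\cite{acl} explained the
phenomenon geometrically, by means of a cyclic cover of the plane which is
birational to the Jacobian of a curve of genus~$2$.

Here we give a short proof, which starts from the singularities of the curve
and is carried out by hand. The group $G$ is defined by two braid relations of
length five. Orbifold groups are discrete groups of M\"obius transformations,
and for $2\times2$ matrices each of the two relations is a quadratic equation
in a trace. Comparing the two traces shows that a non-abelian image of $G$ in
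$\PSL_2(\bc)$ is either dihedral or affine. The affine images give the
characteristic varieties, and they are not discrete, because no lattice has a
rotation of order~$10$. No list of orbifolds and no covering of the complement
is needed. The conclusion is also stronger: the only non-abelian orbifold
group which is a quotient of $G$, geometrically or not, is the dihedral group
of order~$10$.

The tools are classical. We project from a singular point and use the real
structure as in~\cite{ac}, see also Degtyarev~\cite{deg07}, and our
presentation of $G$ is a rewriting of the one in~\cite{ac}. Laurent
parametrizations like the one below are studied systematically in~\cite{bz}.
The use of affine representations to detect roots of Alexander polynomials
goes back to Burde~\cite{burde} and de~Rham~\cite{derham}, and the matrix
calculation is of the kind familiar for two-bridge knots~\cite{riley}. Rank
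two representations of groups of plane quintics were considered, with another
aim, by Girand~\cite{girand}.

Definitions and two identities are collected in \S\ref{sec-orb}. The curve is
parametrized in \S\ref{sec-curve}. In \S\ref{sec-group} we find its group and
prove the main result, Theorem~\ref{thm-main}. Two complementary remarks make
up \S\ref{sec-further}.

\section{Orbifold groups and M\"obius transformations}\label{sec-orb}

We follow the terminology of~\cite{ac}.

\begin{dfn}
An \emph{orbifold} $X_{m_1,\dots,m_n}$ is a smooth connected quasiprojective
curve $X$ with marked points $p_1,\dots,p_n$ of indices $m_j\geq2$. Its
\emph{orbifold group} is the quotient of $\pi_1(X\setminus\{p_1,\dots,p_n\})$
by the relations $\mu_j^{m_j}=1$, where $\mu_j$ is a meridian of~$p_j$.
\end{dfn}

Let $Y$ be a smooth variety and let $Y\to X$ be a dominant morphism with
connected generic fiber, whose fiber over each $p_j$ is divisible by~$m_j$. It
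induces an epimorphism from $\pi_1(Y)$ onto the orbifold group, which is
called a \emph{geometric surjection} if the orbifold group is non-abelian.

By the uniformization theorem for orbifolds, see \cite[Appendix~E]{milnor} or
\cite[\S2]{scott}, an orbifold group acts faithfully and properly
discontinuously by holomorphic automorphisms on $\bp^1$, $\bc$ or the upper
half-plane. The orbifolds which that theorem excludes are spheres with one or
two marked points, whose groups are finite cyclic. Hence \emph{every orbifold
group is isomorphic to a discrete subgroup of $\PSL_2(\bc)$}. We use nothing
else about orbifolds.

\begin{dfn}
Let $G=\pi_1(Y)$ and $\bt_G:=\Hom(G,\bc^*)$. The $k$-th \emph{characteristic
variety} $\cv_k(G)$ is the set of $\xi\in\bt_G$ for which
$H^1(Y;\bc_\xi)=H^1(G;\bc_\xi)$ has dimension at least~$k$.
\end{dfn}

Note that $c:G\to\bc_\xi$ is a cocycle if and only if the maps
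$z\mapsto\xi(g)z+c(g)$ define an action of $G$ on~$\bc$. The space of
coboundaries has dimension $1$ if $\xi\neq1$, and $0$ if $\xi=1$.

We write $R(g,h)$ for the relation $ghghg=hghgh$. It says that $(gh)^2$
conjugates $g$ into~$h$.

\begin{lem}\label{lem-id}
If $f(z)=\zeta z+\alpha$ and $g(z)=\zeta z+\beta$, then
\begin{equation}\label{eq-affine}
fgfgf(z)-gfgfg(z)=\Phi(\zeta)(\alpha-\beta),\qquad
\Phi(\zeta):=1-\zeta+\zeta^2-\zeta^3+\zeta^4.
\end{equation}
If $A,B\in\SL_2(\bc)$ have the same trace $t$, and $\tau:=\tr(AB)$, then
\begin{gather}
ABABA-BABAB=(\tau^2-\tau-1)(A-B),\label{eq-matrix}\\
\tr(AB^{-1})=t^2-\tau,\qquad
\tr(ABAB^{-1})=(\tau-1)t^2+2-\tau^2.\label{eq-trace}
\end{gather}
\end{lem}

\begin{proof}
We have
$fgfgf(z)=\zeta^5z+(1+\zeta^2+\zeta^4)\alpha+(\zeta+\zeta^3)\beta$, which
gives~\eqref{eq-affine}. By the Cayley-Hamilton theorem, $B^{-1}=tI-B$ and
$AB=\tau I-(AB)^{-1}$. Therefore
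\[
ABA=\tau A-B^{-1},\qquad ABABA=\tau ABA-A=(\tau^2-1)A+\tau B-\tau tI.
\]
Exchanging $A$ and $B$ and subtracting, we get~\eqref{eq-matrix}.
For~\eqref{eq-trace}, take traces in $AB^{-1}=tA-AB$ and in
$ABAB^{-1}=\tau AB^{-1}-B^{-2}$.
\end{proof}

\section{The affine Degtyarev curve}\label{sec-curve}

Let $C\subset\bp^2$ be a quintic with exactly three singular points, all of
type~$\ba_4$. Let $P$ be any one of them and let $L$ be the tangent line
at~$P$. The \emph{affine Degtyarev curve} is
$C\setminus L\subset\bp^2\setminus L=\bc^2$.

\begin{prop}\label{prop-param}
In suitable affine coordinates, $C\setminus L$ is parametrized bijectively by
\begin{equation}\label{eq-param}
x=u^2-4u-\frac2u,\qquad y=u^4-4u^2-4u,\qquad u\in\bc^*.
\end{equation}
Its two singular points correspond to the roots of $u^2-u-1$.
\end{prop}

\begin{proof}
The singular points are unibranch, so $C$ is irreducible of genus
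$6-3\cdot2=0$, and its normalization $\bp^1\to C$ is bijective. An $\ba_4$
branch has the form $(v^2,c_4v^4+c_5v^5+\cdots)$, $c_5\neq0$, in suitable
affine coordinates. Thus its tangent line has contact $4$ or~$5$, and its
slope is $O(v^2)$. A change of affine coordinates acts on the slope by a
M\"obius transformation. Hence, in any affine coordinates on
$\bp^2\setminus L$, both affine singular points are critical points of
$m:=dy/dx:\bp^1\to\bp^1$.

Put $P$ at $u=\infty$, and choose $x$ so that the lines $x=\text{const}$ pass
through~$P$. Let $q(u)$ be the monic quadratic polynomial vanishing at the
other two singular points. Both $x'$ and $y'$ vanish at its roots. If
$(L\cdot C)_P=5$, then $x$ and $y$ are polynomials of degrees $3$ and~$5$. So
$m$ is a quadratic polynomial with two finite critical points, which is
absurd.

Thus $(L\cdot C)_P=4$, and $L$ meets $C$ transversally at one more point,
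which we put at $u=0$. The function $x$ has poles of orders $2$ at $\infty$
and $1$ at~$0$. After subtracting a multiple of $x$, the function $y$ is a
polynomial of degree~$4$. Rescaling $u$, $x$ and $y$, we get
\[
x'=\frac{q(u)(u-1)}{u^2},\qquad y'=q(u)(u-s),\qquad m=\frac{u^2(u-s)}{u-1}
\]
for some $s\in\bc$. The point $u=1$ is not critical for $m$, since either it
is a simple pole or $m=u^2$. As
\[
(u-1)^2m'=u\bigl(2u^2-(s+3)u+2s\bigr),
\]
it follows that $2q=2u^2-(s+3)u+2s$. The residue of $x'$ at $0$ is
$q(0)-q'(0)=\frac32(s+1)$, and it must vanish. Hence $s=-1$ and $q=u^2-u-1$.
Integrating $2x'$ and $4y'$ gives~\eqref{eq-param}.
\end{proof}

\section{The group of the affine Degtyarev curve}\label{sec-group}

From now on $G:=\pi_1(\bp^2\setminus(C\cup L))$. We use the Zariski-van Kampen
theorem~\cite{vk,cog} in the following form. Suppose that the projection $x$
is finite on an affine curve. Fix a regular fiber $F$ and a geometric system
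of paths joining its image to the critical values. Then the group of the curve
is the quotient of the free group of the punctured fiber $F$ by the monodromy
relations of the critical values.

Suppose that only two points collide over a given critical value, with local
model $y^2=x^k$. The short segment between them, transported to $F$ along the
path, is the \emph{vanishing arc}. Let $g,h$ be meridians of its ends, whose
tails follow a common path to the middle of the arc and then run along the
arc. The monodromy relations amount to $g=h$ if $k=1$, and to $R(g,h)$ if
$k=5$.

\begin{prop}\label{prop-pres}
$G=\langle a,b\mid R(a,b),\ R(a,bab^{-1})\rangle$.
\end{prop}

\begin{proof}
On the curve~\eqref{eq-param} the projection $x$ is finite of degree~$3$. The
parameters of the points in a fiber solve $u^3-4u^2-xu-2=0$, so their sum
is~$4$. There are three critical points, all simple:
$u_1=\frac{1+\sqrt5}2$, $u_2=1$ and $u_3=\frac{1-\sqrt5}2$. The critical
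values are
\[
x_1=3-5u_1\ <\ x_2=-5\ <\ x_3=3-5u_3,
\]
and the local models have $k=5,1,5$ respectively. For $u>0$, the function $x$
rises from $-\infty$ to $x_2$, falls to $x_1$ and rises to $+\infty$. For
$u<0$ its minimum is~$x_3$. So all three parameters are real over $(x_1,x_2)$,
and only one is real over $(x_2,x_3)$.

Since~\eqref{eq-param} is injective, the punctures of a fiber over $(x_2,x_3)$
are a real number $w$ and a pair $z,\bar z$ with $\im z>0$. We identify all
these fibers with $F=\bc\setminus\{i,0,-i\}$ by the homeomorphisms
\[
r+is\longmapsto w+r+|s|(\re z-w)+is\im z,\qquad r,s\in\br.
\]
The segment $[z,\bar z]$ corresponds to the broken line from $i$ to $-i$
through the real point $\re z-w$. Let $g_1,g_2,g_3$ be the meridians of
$i,0,-i$ with straight tails from a large positive base point. We reach the
critical values along the real axis, avoiding $x_2$ by a small half-circle on
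the way to~$x_1$. The three vanishing arcs, shown in Figure~\ref{fig-arcs},
are found as follows.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,1)--(1.4,0)--(0,-1)--(-1.4,0)--cycle;
\draw (0,0)--(0,1);
\fill (0,1) circle (1.6pt) node[above]{$i$};
\fill (0,0) circle (1.6pt) node[below]{$0$};
\fill (0,-1) circle (1.6pt) node[below]{$-i$};
\node[right] at (0,0.4) {$x_1$};
\node[right] at (1.4,0) {$x_2$};
\node[left] at (-1.4,0) {$x_3$};
\node at (3.4,0) {$*$};
\end{tikzpicture}
\caption{Vanishing arcs and base point in $F$}
\label{fig-arcs}
\end{figure}

At $x_2$, the points $z,\bar z$ collide at $y(1)=-7$, while $w=y(2)=-8$. The
arc passes to the right of~$0$, and the relation is $g_1=g_3$.

At $x_3$, they collide at $y(u_3)=-5u_3-2<2$, while $w=y(3+\sqrt5)>y(5)>2$.
The arc passes to the left of~$0$, and the relation is
$R(g_1,g_2g_3g_2^{-1})$.

Over $(x_1,x_2)$ the punctures are real numbers $y_1<y_2<y_3$. By the values
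found at $x_2$, the point $y_1$ is the continuation of $w$, and it is the one
with parameter $u>u_1$. So it takes part in the collision at $x_1$,
necessarily with its neighbor~$y_2$. Along the half-circle around $x_2$, the
close pair $y_2,y_3$ makes a quarter turn near $-7$, while $y_1$ stays
near~$-8$. Hence $y_3$ never meets the segment $[y_1,y_2]$, and this segment
becomes $[w,z]$ or $[w,\bar z]$, according to the half-circle chosen. The
relation is $R(g_1,g_2)$ or $R(g_3,g_2)$.

In both cases, $a:=g_1=g_3$ and $b:=g_2$ give the stated presentation.
\end{proof}

We can now state the main result. It contains the main theorem of~\cite{ac}.

\begin{thm}\label{thm-main}
Let $G$ be the group of the affine Degtyarev curve.
\begin{enumerate}
\item\label{main-cv} $\bt_G=\bc^*$, the variety $\cv_1(G)$ consists of $1$ and
the primitive $10$-th roots of unity, and $\cv_2(G)=\emptyset$.
\item\label{main-disc} A discrete subgroup of $\PSL_2(\bc)$ which is a
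quotient of $G$ is cyclic or dihedral of order~$10$. Hence the same holds for
orbifold groups, and $G$ has no geometric surjection onto an infinite orbifold
group.
\end{enumerate}
\end{thm}

If $\Gamma$ is finite or cyclic, then $\cv_1(\Gamma)\subset\{1\}$. This gives
the following consequence.

\begin{cor}
No non-trivial character in $\cv_1(G)$ is the pull-back of a point of
$\cv_1(\Gamma)$ by an epimorphism onto an orbifold group~$\Gamma$.
\end{cor}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}}]
\eqref{main-cv} By Proposition~\ref{prop-pres}, a character sends $a$ and $b$
to the same arbitrary number $\zeta\in\bc^*$. Its cocycles correspond to the
pairs of maps
\begin{equation}\label{eq-action}
a(z)=\zeta z+\alpha,\qquad b(z)=\zeta z+\beta
\end{equation}
which satisfy both relations. If $\Phi(\zeta)=0$, that is, if $\zeta$ is a
primitive $10$-th root of unity, then by~\eqref{eq-affine} any two affine maps
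with multiplier $\zeta$ satisfy~$R$. So $\alpha$ and $\beta$ are arbitrary. If
$\Phi(\zeta)\neq0$, then the relations hold exactly when $\alpha=\beta$.
Dividing by the coboundaries, we see that $H^1(G;\bc_\zeta)$ has dimension $1$
if $\zeta=1$ or $\Phi(\zeta)=0$, and vanishes otherwise.

\eqref{main-disc} Let $\Gamma\subset\PSL_2(\bc)$ be a discrete quotient
of~$G$. Abelian quotients of $G$ are cyclic, so assume that $\Gamma$ is
non-abelian. As $a$ and $b$ are conjugate, their images lift to matrices
$A,B\in\SL_2(\bc)$ with the same trace~$t$. If $t=0$, then these images are
involutions, $R(a,b)$ becomes $(ab)^5=1$, and $\Gamma$ is dihedral of
order~$10$.

Suppose that $t\neq0$, and put $D:=BAB^{-1}$. For $M=B$ and $M=D$ the
relations give $(AM)^2A(AM)^{-2}=\pm M$, and taking traces shows that the sign
is~$+$. Moreover $M\neq A$, because $\Gamma$ is non-abelian.
By~\eqref{eq-matrix}, both $\tau:=\tr(AB)$ and $\tr(AD)$ are roots of
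$T^2-T-1$. These roots are $\tau$ and $1-\tau$, while~\eqref{eq-trace} gives
\[
\tr(AD)=(\tau-1)t^2+(1-\tau)\neq1-\tau.
\]
So $\tr(AD)=\tau$. This means $(\tau-1)t^2=2\tau-1=(\tau-1)(\tau+2)$, that is,
$t^2-\tau=2$. Therefore
\[
\det(A-B)=\det(AB^{-1}-I)=2-\tr(AB^{-1})=0,
\]
and $\ker(A-B)$ is a line. If $v$ lies on it, so does $v':=Av=Bv$, since
$Av'=tv'-v=Bv'$. Thus $\Gamma$ fixes a point of $\bp^1$, which we move
to~$\infty$.

Now $a$ and $b$, being conjugate, act as in~\eqref{eq-action}, with
$\alpha\neq\beta$. By~\eqref{eq-affine}, $\zeta$ is a primitive $10$-th root
of unity. The translations in $\Gamma$ form a subgroup of $\bc$ which contains
$\alpha-\beta$, coming from $ab^{-1}$. Conjugation by $a$ shows that this
subgroup is stable under multiplication by $\zeta$, and hence by
$e^{\pi i/5}-1$. Since $0<|e^{\pi i/5}-1|<1$, it is not discrete. This is a
contradiction.

The last assertion follows from \S\ref{sec-orb}, as the target of a geometric
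surjection is a non-abelian orbifold group.
\end{proof}

\section{Further remarks on the Degtyarev curves}\label{sec-further}

\begin{rem}
Both alternatives in Theorem~\ref{thm-main}\eqref{main-disc} occur. The
equation of the affine curve maps $G$ onto $\pi_1(\bc^*)=\bz$, which accounts
for the point $1\in\cv_1(G)$. Any two reflections of a regular pentagon
satisfy~$R$, so $G$ maps onto the dihedral group of order~$10$. A pencil which
realizes this quotient is described in~\cite[\S5]{ac}.
\end{rem}

\begin{rem}
The group $\pi_1(\bp^2\setminus C)$ is a quotient of $G$ with
abelianization~$\bz/5$, so it does not map onto the dihedral group of
order~$10$. By Theorem~\ref{thm-main}, it has no geometric surjection at all.
This recovers the result of~\cite{ac} on the projective curve without
computing the order of its group.
\end{rem}

\end{document}
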